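\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fl}{\mathfrak l}
\nc{\fu}{\mathfrak u}\nc{\fk}{\mathfrak k}\nc{\ft}{\mathfrak t}
\nc{\fr}{\mathfrak r}
\nc{\hg}{\hat{\mathfrak g}}\nc{\hh}{\hat{\mathfrak h}}\nc{\hn}{\hat{\mathfrak n}}
\nc{\hr}{\hat\rho}\nc{\hQ}{\hat Q}\nc{\hD}{\hat\Delta}
\nc{\cU}{\mathcal U}\nc{\cE}{\mathcal E}\nc{\cP}{\mathcal P}
\nc{\cO}{\mathcal O}\nc{\cF}{\mathcal F}
\nc{\CC}{\mathbb C}\nc{\ZZ}{\mathbb Z}\nc{\RR}{\mathbb R}
\nc{\ch}{\operatorname{ch}}\nc{\ad}{\operatorname{ad}}
\nc{\str}{\operatorname{str}}\nc{\HC}{\operatorname{HC}}
\nc{\vac}{|0\rangle}\nc{\ve}{\varepsilon}
\nc{\Aq}{A(2k,2l)^{(4)}}
\newenvironment{stm}[1]{{\bf #1.\ }\itshape}{\par\medskip}

\begin{document}

\title[Verma modules at the critical level]{On typical and atypical Verma modules at the critical level over affine Lie superalgebras}
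\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be any weight of critical level for a symmetrizable affine Lie superalgebra. We prove that the singular vectors of imaginary degree in the Verma module $M(\lambda)$ form a polynomial algebra if and only if $\lambda$ is typical, and that $M(\lambda)$ is then free over this algebra. We determine the submodules and the Jantzen filtration of a generic Verma module in type $\Aq$, where the Kac--Kazhdan formula turns out to need an additional factor. We also obtain a product formula for simple modules with generic atypical highest weights.
\end{abstract}
\maketitle

\section{Introduction}

At the critical level a Verma module has infinitely many singular vectors of imaginary degree, and they form an algebra. M.~Gorelik~\cite{G1} described this algebra for symmetrizable affine Lie superalgebras $\hg$ under two assumptions: the highest weight is generic, and $\hg\ne\Aq$. She showed that it is a polynomial algebra whose graded ideals correspond to the submodules, and deduced the character formula conjectured by V.~Kac and D.~Kazhdan~\cite{KK}. Here we find exactly for which critical weights the algebra is polynomial, and we remove the restriction on the type from all of her main results.

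For affine Lie algebras the Kac--Kazhdan formula was established, in various degrees of generality, in \cite{W1,H,GW,Ku,FF1,Sz,Ar}. For non-twisted affine Lie algebras the Feigin--Frenkel center~\cite{FF2} describes the singular vectors of imaginary degree for every critical weight, so Theorem~\ref{T1} below is known in that case, see~\cite{Fr,AF}. For superalgebras, generic weights were also treated by K.~Iohara and Y.~Koga~\cite{IK} and by A.~Molev and E.~Ragoucy~\cite{MR}, and certain atypical critical modules were studied by M.~Wakimoto~\cite{W2}. The center at the critical level has recently been determined for $\mathfrak{gl}(n|1)$ by D.~Adamovi\'c, B.~Feigin and S.~Nakatsuka~\cite{AFN}. The only central element we use is the quadratic Casimir.

\subsection{Main result}\label{main}
Let $\hg=\hn_-\oplus\hh\oplus\hn$ be an affine Lie superalgebra with a symmetrizable indecomposable Cartan matrix. Let $\delta$ be the minimal positive imaginary root, and put $q=e^{-\delta}$. For $\lambda\in\hh^*$ let $R(\lambda)$ be the set of positive real roots $\gamma$ such that $\gamma/2$ is not a root and
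\begin{equation}\label{R}
2(\lambda+\hr,\gamma)=m(\gamma,\gamma)\quad\text{for some }m\in\ZZ_{>0},\text{ with $m$ odd if $\gamma$ is odd.}
\end{equation}
The weight $\lambda$ is \emph{critical} if $(\lambda+\hr,\delta)=0$, \emph{generic} if $R(\lambda)=\emptyset$, and \emph{typical} if $R(\lambda)$ contains no isotropic root. The generic critical weights are those considered in~\cite{G1}. The atypical critical weights form a finite union of hyperplanes in the critical hyperplane.

Let $v_\lambda$ be the highest weight vector of $M(\lambda)$, and set
$$\cE(\lambda)=\bigoplus_{s\ge0}\{z\in\cU(\hn_-)_{-s\delta}\mid \hn zv_\lambda=0\}.$$
This is a subalgebra of $\cU(\hn_-)$, graded by $s$. It acts on $M(\lambda)=\cU(\hn_-)$ by right multiplication, commuting with $[\hg,\hg]$. Denote by $\cE(\lambda)_+$ the part of positive degree, and put $\overline M(\lambda)=M(\lambda)/M(\lambda)\cE(\lambda)_+$.

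Let $\cP$ be the polynomial algebra with $n_s$ generators in each degree $s\geq1$, where
$$n_s=\begin{cases}\dim\hg_{s\delta}-2&\text{if $\hg=\Aq$ and $s\equiv2 \bmod 4$},\\ \dim\hg_{s\delta}&\text{otherwise.}\end{cases}$$
It is commutative in the ordinary sense, even when $\delta$ is odd. For a set $X$ of positive real roots write
$$Z(X)=\prod_{\alpha\in X\text{ even}}(1-e^{-\alpha})^{-1}\prod_{\alpha\in X\text{ odd}}(1+e^{-\alpha}).$$
Put $\Theta=\prod_{j\ge0}(1-q^{4j+2})^{-1}$ for $\hg=\Aq$, and $\Theta=1$ for the other types.

\subsubsection{}\label{T1}
\begin{stm}{Theorem}
For a critical weight $\lambda$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda$ is typical;
\item[(b)] $\cE(\lambda)\cong\cP$ as graded algebras;
\item[(c)] $\cE(\lambda)$ has no zero divisors;
\item[(d)] for each $s$, every non-zero singular vector in $M(\lambda)_{\lambda-s\delta}$ generates a Verma module.
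\end{enumerate}
If they hold, then $M(\lambda)$ is a free $\cE(\lambda)$-module and
$\ch\overline M(\lambda)=e^\lambda\,\Theta\, Z(\hD^+_{re})$.
\end{stm}

\subsubsection{}\label{T2}
\begin{stm}{Theorem}
Let $\lambda$ be a generic critical weight.
\begin{enumerate}
\item[(i)] One has $L(\lambda)=\overline M(\lambda)$, so $\ch L(\lambda)=e^\lambda\,\Theta\, Z(\hD^+_{re})$.
\item[(ii)] The map $I\mapsto M(\lambda)I$ is a bijection from the graded ideals of $\cE(\lambda)$ to the submodules of $M(\lambda)$, and $\ch M(\lambda)I=\ch L(\lambda)\ch I$.
\item[(iii)] The $j$th term of the Jantzen filtration is $M(\lambda)\cE(\lambda)_+^j$.
\end{enumerate}
\end{stm}

For $\hg\neq\Aq$ this is Gorelik's theorem. For $\Aq$ it shows that the Kac--Kazhdan formula, which has no factor $\Theta$, is false.

\subsubsection{}\label{T3}
\begin{stm}{Theorem}
Let $\lambda$ be a critical weight such that the roots in $R(\lambda)$ are isotropic and pairwise orthogonal. Then
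$$\ch L(\lambda)=e^\lambda\, Z\bigl(\hD^+_{re}\setminus R(\lambda)\bigr)\prod_{m\ge1}(1-q^m)^{-r_m},$$
where $r_m$ is the codimension, in the even part of $\hg_{m\delta}$, of the common centralizer of the spaces $\hg_{\pm\gamma}$, $\gamma\in R(\lambda)$, and of the odd imaginary root spaces.
\end{stm}

For example, $r_m=1$ for all $m$ if $\hg=\mathfrak{sl}(2|1)^{(1)}$ and $\lambda$ is atypical. The theorem applies, whatever the degree of atypicality, to every critical $\lambda$ with $2(\lambda+\hr,\alpha)\notin\ZZ(\alpha,\alpha)$ for all non-isotropic roots $\alpha$. Indeed, if two isotropic roots are not orthogonal, then their sum or their difference is a non-isotropic root. We do not compute $\ch L(\lambda)$ for arbitrary critical $\lambda$.

\subsection{Connection with the subalgebra of imaginary roots}
In \cite[1.2.3]{G1} it is suggested that in type $\Aq$ a generic $M(\lambda)$ should resemble the vacuum module over the subalgebra of imaginary roots, and it is remarked that both have submodules not generated by singular vectors. Theorem~\ref{T2} corrects this for $M(\lambda)$. The vacuum module has to be twisted by a cocycle. In the other types the twist only shifts the level. In type $\Aq$ it keeps one Heisenberg subalgebra non-degenerate at the critical level, and $\Theta$ is the character of its Fock module. A small case which can be checked by hand is given in~\ref{example}.

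\subsection{Outline of the proof}
In Sections~\ref{towards} and~\ref{jantzen} the theorems are reduced to two assertions. Assertion (A), valid at any level, compares $M(\lambda)$ with a twisted Verma module $V(\lambda)$ over a Levi subalgebra $\fl$. It requires only that $R(\lambda)$ lie on one side of the roots of $\fl$. For typical critical $\lambda$ this can be arranged with $\fl$ having no real roots. Assertion (B) describes $V(\lambda)$ for the subalgebras $\fl$ that we need.

We prove (A) in Section~\ref{proofA} by means of semi-infinite cohomology~\cite{Fe,FGZ,V}. Its use as an inverse to the Wakimoto construction goes back to Feigin and Frenkel~\cite{FF1}. The main point is that the required vanishing of cohomology can first fail only along a hypersurface in $\hh^*$, and at a general point of a hypersurface it is controlled by the Casimir element. Assertion (B) is proved in Section~\ref{proofB}; for $\Aq$ we use the $Z$-operator method of Lepowsky and Wilson~\cite{LW}. The homological lemmas are collected in Section~\ref{vanishing}.

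\section{Preliminaries and notation}
We work over $\CC$. Parity is denoted by $p$, and brackets are supercommutators.

\subsection{Index of notations}
$$\begin{array}{ll@{\qquad}ll}
\ref{main}&R(\lambda),\ \cE(\lambda),\ \overline M(\lambda),\ \cP,\ Z(X),\ \Theta&\ref{verma}&\cO,\ M^\vee,\ \phi_\eta\\
\ref{levi}&d,\ \fl,\ \fu,\ \fu',\ Z_d,\ \HC&\ref{twisted}&V(\lambda),\ L_\fl(\lambda),\ \cE_\fl(\lambda)
\end{array}$$

\subsection{Affine Lie superalgebras}\label{facts}
The simple roots of $\hg$ are linearly independent. They generate a lattice $\hQ$ and a monoid $\hQ^+$, which defines the order on $\hh^*$. We use the following facts from the classification, see \cite{K,vdL} and \cite[Section 2]{G1}.

\subsubsection{}\label{loop}
The quotient of $[\hg,\hg]$ by its center is a loop algebra $\bigoplus_{m\in\ZZ}\fg_mt^m$. Here $\fg$ is a simple Lie algebra or a simple basic classical Lie superalgebra, and $\fg_m$ is the $e^{2\pi im/\ell}$-eigenspace of an automorphism $\epsilon$ of order $\ell$ preserving a Cartan subalgebra $\fh$. We identify the root spaces of $\hg$ with their images. Multiplication by $t^\ell$ shifts weights by $\ell\delta$. The imaginary roots are the $m\delta$ with $m\neq0$, and the even part of $\hg_{m\delta}$ is $\fh_mt^m$. All other roots are called real.

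Odd imaginary roots occur only in type $\Aq$. In that type one can take $\epsilon^2$ to be the parity automorphism, and the odd imaginary roots are the odd multiples of $\delta$, each of multiplicity one.

\subsubsection{}\label{roots}
There are finitely many roots modulo $\ZZ\delta$. Real roots have multiplicity one. An isotropic real root $\beta$ is odd, and all real roots in $\CC\beta+\CC\delta$ lie in $\pm\beta+\ZZ\delta$. The non-isotropic roots split into mutually orthogonal subsets $\hD_i$ with the following property: on the span $E_i$ of $\hD_i$ in $\RR\hQ/\RR\delta$ the bilinear form is a multiple, by some $\kappa_i\in\CC^*$, of a positive definite form.

\subsection{Verma modules}\label{verma}
For a given $\lambda$, let $\cO$ be the category of weight $\hg$-modules with finite-dimensional weight spaces whose weights lie in $\lambda+\hQ$ and are bounded above. A vector of weight $\mu$ is given the parity of $\mu-\lambda$. Multiplicities $[M:L(\mu)]$ are defined by local composition series~\cite{DGK}. We write $M^\vee$ for the graded dual of $M$, twisted by an automorphism of $\hg$ equal to $-1$ on $\hh$. The module $L(\mu)$ is the image of a map $M(\mu)\to M(\mu)^\vee$.

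Put $\phi_\eta(\lambda)=2(\lambda+\hr,\eta)-(\eta,\eta)$. The Casimir element shows that $[M(\lambda):L(\lambda-\eta)]\neq0$ implies $\phi_\eta(\lambda)=0$. Up to a non-zero scalar, the Shapovalov determinant on $M(\lambda)_{\lambda-\nu}$ is
\begin{equation}\label{det}
\prod_{\gamma\in\hD^+}\prod_{m\ge1}\phi_{m\gamma}(\lambda)^{(-1)^{(m-1)p(\gamma)}\dim\hg_\gamma\,\dim\cU(\hn)_{\nu-m\gamma}},
\end{equation}
and $M(\lambda)$ is simple if and only if $\lambda$ is generic and not critical; see \cite{KK,GK,G2}.

\subsection{Levi subalgebras}\label{levi}
Let $d:\hQ\to\RR$ be an additive map with $d(\delta)=0$. Write $\hg=\fu'\oplus\fl\oplus\fu$, where the summands are the sums of the weight spaces with $d<0$, $d=0$ and $d>0$ respectively. The subscripts $+$ and $-$ denote intersection with $\hn$ and $\hn_-$. Set
$$Z_d=\ch\cU(\fu_-)\ch\cU(\fu'_-)=Z\bigl(\{\alpha\in\hD^+\mid d(\alpha)\ne0\}\bigr).$$
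Let $\HC:\cU(\hn_-)\to\cU(\fl_-)$ be the projection along $\fu_-\cU(\hn_-)+\cU(\hn_-)\fu'_-$. The projections $\HC_\pm$ of~\cite{G1} are special cases.

For any subspace $S\subset\hh^*$ containing $\delta$ there is a $d$ with kernel $S\cap\hQ$, because $\hQ/(S\cap\hQ)$ is free abelian and embeds in $\RR$.

\subsection{A cocycle}
Let $W\subset\hg$ be an $\fl$-submodule. For $\alpha>0$, $x\in\fl_\alpha$ and $y\in\fl_{-\alpha}$ put
$$c_W(x,y)=\sum_{0<\gamma\le\alpha}\str_{W_\gamma}(\ad x\,\ad y).$$
Extend $c_W$ by skew-supersymmetry, and by zero to all remaining pairs of weight spaces. This is a $2$-cocycle on $\fl$: it is the pull-back of the standard supertrace cocycle (cf.~\cite{KP}) attached to the splitting $W=W_{>0}\oplus W_{\le0}$.

\subsubsection{}\label{cocycle}
\begin{stm}{Lemma}
For $x,y\in\fl$ one has $c_\fu(x,y)=\hr([x,y])-\frac12c_\fl(x,y)$, where $\hr$ is extended by zero to the root spaces.
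\end{stm}
\begin{proof}
Taking $d=0$, we see that $\omega=c_{\hg}-2\hr([-,-])$ is a cocycle on all of $\hg$. For the Chevalley generators, $c_{\hg}(e_i,f_i)=\alpha_i([e_i,f_i])$, so $\omega(e_i,f_i)=0$. The cocycle identity expresses $\omega([e_i,x],y)$ through $\omega(e_i,[x,y])$ and $\omega(x,[e_i,y])$. By induction on the height, $\omega$ vanishes on each $\hg_\alpha\times\hg_{-\alpha}$, and so $\omega=0$.

Now let $x\in\fl_\alpha$, $y\in\fl_{-\alpha}$. The invariant form makes $\fu'_\gamma$ dual to $\fu_{-\gamma}$. Hence
$$\str_{\fu'_\gamma}(\ad x\,\ad y)=(-1)^{p(x)}\str_{\fu_{-\gamma}}(\ad y\,\ad x)=\str_{\fu_{\alpha-\gamma}}(\ad x\,\ad y).$$
Summing over $0<\gamma<\alpha$ gives $c_{\fu'}=c_\fu$. Thus $c_{\hg}=2c_\fu+c_\fl$ on $\fl$.
\end{proof}

\subsubsection{}\label{twisted}
A \emph{twisted $\fl$-module} is a superspace with operators $\theta(x)$, linear in $x\in\fl$, such that
$$[\theta(x),\theta(y)]=\theta([x,y])+c_\fu(x,y).$$
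The cocycle vanishes on $\hh+\fl_+$ and on $\fl_-$. So there is a twisted Verma module $V(\lambda)\cong\cU(\fl_-)$ of highest weight $\lambda$, with a unique simple quotient $L_\fl(\lambda)$. Define $\cE_\fl(\lambda)\subset\cU(\fl_-)$ and $\overline V(\lambda)$ as in~\ref{main}, using the $\fl_+$-invariants of $V(\lambda)$.

\section{Towards the proof of Theorems \ref{T1}--\ref{T3}}\label{towards}
In this section we deduce the theorems, except for~\ref{T2}(iii), from the following two assertions.

\subsection{}\label{A}
\begin{stm}{Assertion (A)}
Let $\lambda\in\hh^*$ be such that $d\le0$ on $R(\lambda)$. Then
\begin{enumerate}
\item[(A1)] $\HC$ restricts to an isomorphism of graded algebras $\cE(\lambda)\to\cE_\fl(\lambda)$;
\item[(A2)] $\ch\overline M(\lambda)=Z_d\ch\overline V(\lambda)$;
\item[(A3)] if $d=0$ on $R(\lambda)$, then $\ch L(\lambda)=Z_d\ch L_\fl(\lambda)$.
\end{enumerate}
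\end{stm}

\subsection{}\label{B}
\begin{stm}{Assertion (B)}
Assume that $(\alpha,\alpha')=(\lambda+\hr,\alpha)=0$ for all roots $\alpha,\alpha'$ of $\fl$.
\begin{enumerate}
\item[(B1)] One has $\ch L_\fl(\lambda)=e^\lambda\prod_{m\geq1}(1-q^m)^{-r_m}$, where $r_m$ is the codimension in $\fh_mt^m$ of the centralizer of $\fl_{\bar1}$.
\item[(B2)] If $\fl$ has no real roots, then $\cE_\fl(\lambda)\cong\cP$, and $\overline V(\lambda)=L_\fl(\lambda)$ has character $e^\lambda\Theta$.
\item[(B3)] If the roots of $\fl$ span $\CC\beta+\CC\delta$ for a real root $\beta$, then $\cE_\fl(\lambda)$ contains non-zero elements $z_1,z_2$ with $z_1z_2=0$, both homogeneous of a degree $s$ independent of $\lambda$.
\end{enumerate}
\end{stm}

\subsection{Proof of Theorem \ref{T1}}
\subsubsection{}
Let $\lambda$ be typical and critical. The spaces $E_i$ of~\ref{roots} are non-degenerate and mutually orthogonal, so their sum is direct. Choose a linear function $d$ on $\RR\hQ/\RR\delta$ with
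$$d(\mu)=-\operatorname{Re}\bigl((\lambda+\hr,\mu)/\kappa_i\bigr)\quad\text{for }\mu\in E_i.$$
By~\eqref{R} and typicality, $d<0$ on $R(\lambda)$. There are finitely many roots modulo $\delta$, so after a small perturbation $d$ is still negative on $R(\lambda)$ and vanishes on no real root.

Now (A1), (A2) and (B2) give (b), hence (c), and the formula for $\ch\overline M(\lambda)$. Since
$$(1+q^s)(1-q^{2s})^{-2}=(1-q^s)^{-1}(1-q^{2s})^{-1},$$
we have in all types
\begin{equation}\label{chV}
\ch\cU(\fl_-)=\Theta\ch\cP.
\end{equation}
Thus $\ch M(\lambda)=\ch\overline M(\lambda)\ch\cE(\lambda)$. By the graded Nakayama lemma, a graded lifting of $\overline M(\lambda)$ gives a surjection $\overline M(\lambda)\otimes\cE(\lambda)\to M(\lambda)$, and the characters show that it is bijective. So $M(\lambda)$ is free over the domain $\cE(\lambda)$. Hence non-zero elements of $\cE(\lambda)$ act injectively, which is (d).

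\subsubsection{}
Let $\lambda$ be atypical and critical. Then $\lambda$ lies in
$$X=\{\mu\mid(\mu+\hr,\delta)=(\mu+\hr,\beta)=0\}$$
for an isotropic real root $\beta$. Take $d$ with kernel $(\CC\beta+\CC\delta)\cap\hQ$. For $\mu$ outside countably many proper affine subspaces of $X$ one has $d=0$ on $R(\mu)$. For these $\mu$, (A1) and (B3) give non-zero $z_1,z_2\in\cU(\hn_-)_{-s\delta}$ with
$$\hn z_1v_\mu=\hn z_2v_\mu=0,\qquad z_1z_2=0.$$
These equations define a closed subset of $X\times\mathbb P(\cU(\hn_-)_{-s\delta})^2$. Its image in $X$ is closed and Zariski dense, so it contains $\lambda$. Therefore (b), (c) and (d) all fail for $\lambda$.\qed

\subsection{Proof of Theorem \ref{T2}(i),(ii)}
Take any $d$ which vanishes on no real root. By (A2), (A3) and (B2), $\overline M(\lambda)$ and $L(\lambda)$ have the same character, which proves (i).

Put $M=M(\lambda)$. Since $\ch M=\ch L(\lambda)\ch\cE(\lambda)$ and $\ch L(\lambda-s\delta)=q^s\ch L(\lambda)$, we get $M^{\hn}=\cE(\lambda)v_\lambda$ and $[M:L(\mu)]=\dim M^{\hn}_\mu$ for all $\mu$. We continue as in~\cite[3.2.1]{G1}. For a submodule $N$,
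$$\dim M^{\hn}_\mu\le\dim N^{\hn}_\mu+\dim(M/N)^{\hn}_\mu\le[N:L(\mu)]+[M/N:L(\mu)]=[M:L(\mu)].$$
Hence $[N:L(\mu)]=\dim N^{\hn}_\mu$. The same holds for the submodule generated by $N^{\hn}$, which therefore equals $N$. So $N=MI$, where the graded ideal $I$ is defined by $N^{\hn}=Iv_\lambda$. The injectivity of $I\mapsto MI$ and the formula for $\ch MI$ follow from the freeness of $M$.\qed

\subsection{Proof of Theorem \ref{T3}}
The span $S$ of $R(\lambda)$ and $\delta$ is isotropic and orthogonal to $\lambda+\hr$. So the positive real roots in $S$ are exactly the elements of $R(\lambda)$. Take $d$ with kernel $S\cap\hQ$ and apply (A3) and (B1).\qed

\section{Jantzen filtration}\label{jantzen}
In this section we prove Theorem~\ref{T2}(iii). Let $M^j$ be the Jantzen filtration of $M(\lambda)$ with respect to any direction transversal to the critical hyperplane. By~\ref{T2}(ii), $M^j=M(\lambda)I_j$ and $(M^j)^{\hn}=I_jv_\lambda$ for graded ideals $I_j$.

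\subsection{}
The layer $N=M^j/M^{j+1}$ has a non-degenerate contravariant form~\cite{J}, so $N^{\hn}$ and $N/\hn_-N$ have the same character. The map $N^{\hn}\to N/\hn_-N$ is surjective, because $N$ is generated by singular vectors. Hence it is injective.

For $z\in I_j$ and $z'\in\cE(\lambda)_+$ the vector $z'zv_\lambda$ is $\hn$-invariant and lies in $\hn_-M^j$, so its image in $N$ is zero. Thus $\cE(\lambda)_+I_j\subset I_{j+1}$, and $\cE(\lambda)_+^j\subset I_j$ for all $j$.

\subsection{}
The Jantzen sum formula and~\eqref{det} give
$$\sum_{j\ge1}\ch I_j=\ch\cP\sum_{s,m\ge1}(-1)^{(m-1)p(s\delta)}\dim\hg_{s\delta}\,q^{ms}=\ch\cP\sum_{s\ge1}\frac{n_sq^s}{1-q^s}.$$
In type $\Aq$ the second equality uses $\frac{q^s}{1+q^s}=\frac{q^s}{1-q^s}-\frac{2q^{2s}}{1-q^{2s}}$ for odd $s$. The right-hand side counts each monomial of $\cP$ as many times as it has factors, so it equals $\sum_{j\ge1}\ch\cE(\lambda)_+^j$. Therefore $I_j=\cE(\lambda)_+^j$ for all $j$.\qed

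\section{The semi-infinite complex}\label{complex}
In this section $d$ is arbitrary. The construction is standard~\cite{Fe,FGZ}; we give the details in order to fix the signs and the cocycle.

\subsection{Notation}
Let $\{x_a\}$ be a basis of $\fu$ consisting of root vectors. Write $a>0$ if $x_a\in\fu_+$, and $a<0$ otherwise. Consider the superalgebra with generators $\iota(x_a)$, $\ve^a$ of parity $p(x_a)+1$, where $[\ve^a,\iota(x_b)]=\delta_{ab}$, the $\iota$'s supercommute, and the $\ve$'s supercommute. Extend $\iota$ linearly. Give $\iota(x_a)$ the weight of $x_a$ and degree $-1$, and give $\ve^a$ the opposite weight and degree $1$.

Let $\Phi$ be the Fock module whose vacuum $\vac$ is killed by $\iota(\fu_+)$ and by the $\ve^a$ with $a<0$. Then $\Phi=\Phi_-\otimes\Phi_+$, where $\Phi_-$ is the free supercommutative algebra on $\iota(\fu_-)$ and $\Phi_+$ is the one on the $\ve^a$, $a>0$. The generators of $\Phi_\pm$ have weights $<0$. The function $d$ is positive on these weights for $\Phi_-$ and negative for $\Phi_+$.

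For $M\in\cO$ put $C(M)=M\otimes\Phi$. Its weight spaces are finite-dimensional, and
\begin{equation}\label{euler}
\sum_j(-1)^j\ch C^j(M)=Z_d^{-1}\ch M.
\end{equation}

\subsection{The action of $\fl$}
For $x\in\fl+\fu$ consider the normally ordered operator
$$\pi(x)=(-1)^{p(x)}\sum_a:\!\iota([x,x_a])\ve^a\!:$$
on $\Phi$. One has $[\pi(x),\iota(y)]=(-1)^{p(x)}\iota([x,y])$, and $\pi(x)$ acts dually on the $\ve^a$. So $[\pi(x),\pi(y)]-\pi([x,y])$ supercommutes with all generators and is a scalar. For reasons of weight, this scalar can be non-zero only when $x,y$ lie in opposite root spaces of $\fl$.

Let $x\in\fl_\alpha$, $y\in\fl_{-\alpha}$ and $\alpha>0$. The scalar is then the coefficient of $\vac$ in $\pi(x)\pi(y)\vac$. Denote by $[y,x_a]_-$ the $\fu_-$-component of $[y,x_a]$. Then
$$\pi(x)\pi(y)\vac=\sum_{a>0}\iota\bigl([x,[y,x_a]_-]\bigr)\ve^a\vac=c_\fu(x,y)\vac,$$
since $\iota(x_a)\ve^a\vac=(-1)^{p(x_a)}\vac$ for $a>0$. Thus the operators $\theta(x)=x+\pi(x)$ make $C(M)$ a twisted $\fl$-module. Moreover $[\theta(x),\theta(y)]=\theta([x,y])$ for $x\in\fl+\fu$ and $y\in\fu$.

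\subsection{The differential}
Put $\partial=\sum_a\bigl(x_a+\frac12\pi(x_a)\bigr)\ve^a$. Since $d>0$ on the roots of $\fu$, the three factors in each cubic term supercommute. On any given vector the sum is finite. A direct computation gives $[\partial,\iota(y)]=\theta(y)$ for $y\in\fu$.

An operator of positive degree on $C(M)$ which supercommutes with $\iota(\fu)$ is zero, because its normally ordered expansion cannot contain any $\ve^a$. By the Jacobi identity this applies to $[\partial,\theta(x)]$ for $x\in\fl+\fu$. It then applies to $\partial^2$, as $[\partial^2,\iota(y)]=[\partial,\theta(y)]=0$.

So $C(M)$ is a complex of twisted $\fl$-modules. We denote its cohomology by $H^j(M)$. Short exact sequences in $\cO$ give long exact sequences in cohomology.

\subsection{Two filtrations}\label{filt}
Write $\partial=\partial_++\partial_-+\partial'$, where $\partial_+$ consists of the terms with all indices positive and $\partial_-$ of those with all indices negative. Then $C_+=(M\otimes\Phi_+,\partial_+)$ is the cochain complex computing $H^i(\fu_+,M)$. Likewise $C_-=(M\otimes\Phi_-,\partial_-)$ is the chain complex computing $H_i(\fu_-,M)$, placed in degree $-i$.

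Define the size of a monomial in $\Phi_\pm$ of weight $-\eta$ to be the number of its factors plus the height of $\eta$. The operators $\partial_-$ and $\partial'$ strictly lower the size of the $\Phi_-$-factor, and $\partial_+$ does not act on that factor. The operators $\partial_+$ and $\partial'$ strictly raise the size of the $\Phi_+$-factor, and $\partial_-$ does not act on that factor. Hence $C_+$ is a subcomplex of $C(M)$ and $C_-$ is a quotient complex. Filtering by size, we obtain the following for each weight $\mu$.
\begin{enumerate}
\item[($+$)] The complex $(C(M)/C_+)_\mu$ has a finite filtration such that the cohomology of the associated graded complex is a sum of spaces $H^i(\fu_+,M)_\nu$, placed in degrees $<i$, with $\nu>\mu$ and $d(\nu-\mu)<0$.
\item[($-$)] The same holds for the kernel of $C(M)_\mu\to(C_-)_\mu$, with spaces $H_i(\fu_-,M)_\nu$, placed in degrees $>-i$, with $\nu>\mu$ and $d(\nu-\mu)>0$.
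\end{enumerate}
In degree zero we get maps
\begin{equation}\label{maps}
M^{\fu_+}\longrightarrow H^0(M)\longrightarrow M/\fu_-M,
\end{equation}
whose composite is the obvious one. Since $\vac$ spans the highest weight space of $\Phi$, the first map commutes with $\hh+\fl_+$ and the second with $\hh+\fl_-$.

\section{Proof of (A)}\label{proofA}
The \emph{charge} of a weight $\mu\in\lambda+\hQ$ is $d(\mu-\lambda)$. Let $\Gamma\subset\lambda+\hQ$ be closed under passing to larger weights. We call $M\in\cO$ \emph{balanced on $\Gamma$} if $H^\bullet(M)_\mu=0$ for all $\mu\in\Gamma$ of non-zero charge, and \emph{balanced} if this holds for $\Gamma=\lambda+\hQ$. We use the lemmas of Section~\ref{vanishing}, which do not depend on the results of this section.

\subsection{}\label{key}
\begin{stm}{Proposition}
If $d\le0$ on $R(\lambda)$, then $M(\lambda)$ is balanced.
\end{stm}
\begin{proof}
Suppose not, and let $\lambda-\nu$ be a maximal weight of non-zero charge in $H^\bullet(M(\lambda))$. The module $M(\lambda)$ is free over $\cU(\fu_-)$, so by Lemma~\ref{first} the cohomology of this weight lies in degrees $0$ and $1$. Its Euler characteristic is zero by~\eqref{euler}, because $Z_d^{-1}\ch M(\lambda)=e^\lambda\ch\cU(\fl_-)$ involves only weights of charge zero. So both cohomology groups have the same dimension $n>0$.

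As $\lambda'$ varies, the complexes $C(M(\lambda'))_{\lambda'-\nu}$ are the fibres of a finite complex of free $\CC[\hh^*]$-modules of finite rank. Over the local ring at $\lambda$ this complex is the direct sum of a contractible complex and a minimal one. Hence on a Zariski neighbourhood of $\lambda$ the cohomology of the fibres is computed by an $n\times n$ matrix $A(\lambda')$ of regular functions with $A(\lambda)=0$. The zero set of $\det A$ contains an irreducible hypersurface $Y$ of this neighbourhood passing through $\lambda$. For $\lambda'\in Y$ the module $M(\lambda')$ is not balanced, charges being measured from $\lambda'$.

Choose $\lambda'\in Y$ so that, for $\eta\in\hQ^+\setminus\{0\}$, the equality $\phi_\eta(\lambda')=0$ holds only if $\phi_\eta$ vanishes on $Y$. This is possible since $\hQ^+$ is countable. By Lemma~\ref{casimir}, $M(\lambda')$ is reducible, and $\phi_\eta(\lambda')=0$ for some $\eta\in\hQ^+$ with $d(\eta)>0$. By the criterion in~\ref{verma}, $\phi_{m\gamma}(\lambda')=0$, where either $\gamma=\delta$, or $\gamma\in R(\lambda')$ and $m$ is as in~\eqref{R}.

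The hyperplanes $\phi_\eta=0$ and $\phi_{m\gamma}=0$ both contain $Y$, so they coincide. Thus $\gamma$ is a positive multiple of $\eta$. Then $d(\gamma)>0$, and in particular $\gamma\neq\delta$. Since $\lambda\in Y$, we get $\gamma\in R(\lambda)$, a contradiction.
\end{proof}

\subsection{}\label{abelian}
\begin{stm}{Proposition}
The kernel, image and cokernel of a morphism $M\to N$ of balanced modules are balanced.
\end{stm}
\begin{proof}
Denote them by $K$, $I$ and $J$. For $\mu$ of non-zero charge the long exact sequences give
$$H^{j+1}(K)_\mu\cong H^j(I)_\mu\cong H^{j-1}(J)_\mu.$$
Suppose these spaces are non-zero for some $j$, and take a maximal such $\mu$. Then $K$ and $J$ are balanced on $\{\nu\mid\nu>\mu\}$. Lemma~\ref{first} forces $j=0$, and shows that $H^1(\fu_+,K)_\mu$ and $H_1(\fu_-,J)_\mu$ are non-zero.

By Lemma~\ref{balanced}(ii), $H^1(\fu_+,M)=H_1(\fu_-,N)=0$. So $H^1(\fu_+,K)$ is a quotient of $I^{\fu_+}\subset N^{\fu_+}$. Likewise $H_1(\fu_-,J)$ embeds in $I/\fu_-I$, a quotient of $M/\fu_-M$. By Lemma~\ref{balanced}(i) the charge of $\mu$ is both $\ge0$ and $\le0$, a contradiction.
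\end{proof}

\subsection{}\label{functor}
For balanced $M$ put $F(M)=H^0(M)$. The other cohomology groups vanish by Lemma~\ref{balanced}. So $F$ is exact on balanced modules, and \eqref{euler} gives
\begin{equation}\label{chF}
\ch M=Z_d\ch F(M).
\end{equation}

We claim that the first map in~\eqref{maps} identifies the charge zero part of $M^{\hn}$ with $F(M)^{\fl_+}$. By Lemma~\ref{balanced}(ii) it suffices to show that a weight vector $v$ of charge zero which is killed by $\fu_++\fl_+$ is singular. The space $\hn\,\cU(\hn)v=\fu'_+\cU(\fu'_+)v$ is a finite-dimensional $\hn$-module whose weights have negative charge. If it were non-zero, it would contain a non-zero $\fu_+$-invariant vector, contrary to Lemma~\ref{balanced}(i).

\subsection{Proof of (A1) and (A2)}
Let $d\le0$ on $R(\lambda)$. Since $R(\lambda-s\delta)=R(\lambda)$ and $d(\delta)=0$, all the modules $M(\lambda-s\delta)$ are balanced.

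By the PBW theorem, the charge zero part of $M(\lambda)/\fu_-M(\lambda)$ is the free $\cU(\fl_-)$-module generated by $v_\lambda$. Hence $F(M(\lambda))=V(\lambda)$ by Lemma~\ref{balanced}(ii). By~\ref{functor}, $\HC$ maps $\cE(\lambda)$ bijectively onto $\cE_\fl(\lambda)$. An element $z\in\cE(\lambda)$ of degree $s$ defines a map $f_z:M(\lambda-s\delta)\to M(\lambda)$, and $F(f_z)$ is right multiplication by $\HC(z)$. As $F$ is a functor, the bijection is multiplicative. This proves (A1).

The module $\overline M(\lambda)$ is the cokernel of the sum of the maps $f_z$, where $z$ runs over a homogeneous basis of $\cE(\lambda)_+$. The source of this sum lies in $\cO$ and is balanced. So $\overline M(\lambda)$ is balanced and $F(\overline M(\lambda))=\overline V(\lambda)$. Now (A2) follows from~\eqref{chF}.

\subsection{Proof of (A3)}
Let $d=0$ on $R(\lambda)$. Then $M(\lambda)$ is balanced both for $d$ and for $-d$. For $N\in\cO$ there are isomorphisms
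\begin{equation}\label{dual}
H^j(\fu_+,N^\vee)_\mu\cong H_j(\fu'_-,N)_\mu^*,\qquad H_j(\fu_-,N^\vee)_\mu\cong H^j(\fu'_+,N)_\mu^*.
\end{equation}
So $M(\lambda)^\vee$ is balanced for $d$, by Lemma~\ref{balanced}(i). By Proposition~\ref{abelian}, so is $L(\lambda)$. The module $F(L(\lambda))$ is a non-zero quotient of $V(\lambda)$, and by~\ref{functor} its singular vectors all have weight $\lambda$. Hence it is $L_\fl(\lambda)$, and \eqref{chF} gives (A3).\qed

\section{Proof of (B)}\label{proofB}
In this section $(\alpha,\alpha')=(\lambda+\hr,\alpha)=0$ for all roots $\alpha,\alpha'$ of $\fl$. We write $v$ for the highest weight vector of $V(\lambda)$.

\subsection{Commutation relations}\label{relations}
Let $x\in\fl_\alpha$ and $y\in\fl_{-\alpha}$ be root vectors. The element $[x,y]\in\hh$ is killed by $\lambda+\hr$ and by all roots of $\fl$. So it acts on $V(\lambda)$ by the scalar $-\hr([x,y])$. By Lemma~\ref{cocycle} the defining relation of a twisted module becomes
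\begin{equation}\label{opp}
[\theta(x),\theta(y)]=-\tfrac12c_\fl(x,y).
\end{equation}

By~\ref{loop}, the image of $\fl\cap[\hg,\hg]$ in the loop algebra is $\bigoplus_m\fk_mt^m$ for an $\epsilon$-stable subalgebra $\fk\subset\fg$. Even real roots are non-isotropic, so $\fk_{\bar0}=\fh$. The weights of $\fh$ on $\fk_{\bar1}$ are non-zero.

Let $e,f\in\fk_{\bar1}$ have weights $\beta,-\beta$. They commute with every weight space of $\fk_{\bar1}$ of weight different from $\pm\beta$. Also $[e,e]=0$, which gives $\beta([e,f])=0$. Hence $[\fk_{\bar1},\fk_{\bar1}]$ is central in $\fk$. So for odd $x,y$ as above, $\ad x\,\ad y$ is nilpotent on each root space of $\fl$, and
\begin{equation}\label{odd}
c_\fl(x,y)=0\quad\text{if $x,y$ are odd.}
\end{equation}

\subsubsection{}\label{kernel}
\begin{stm}{Lemma}
For $m>0$, the left and right kernels of the pairing $c_\fl:\fh_mt^m\times\fh_{-m}t^{-m}\to\CC$ consist of the elements $at^{\pm m}$ with $a$ central in $\fk$.
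\end{stm}
\begin{proof}
Such elements clearly lie in the kernels. Let $a\in\fh_m$ be non-central, and let $\bar a$ be its conjugate with respect to the real form of $\fh$ on which the roots of $\fg$ are real. This real form is $\epsilon$-stable, so $\bar a\in\fh_{-m}$. Put $x=at^m$ and $y=\bar at^{-m}$.

The operator $\ad x\,\ad y$ is zero on the even root spaces of $\fl$. On $\fl_{\bar1}$ it is diagonalizable with eigenvalues $|\beta(a)|^2$, where $\beta$ runs over the weights of $\fk_{\bar1}$. Some odd root space $\fl_\gamma$ contains an eigenvector with a positive eigenvalue. Applying the commuting operators $\ad x$ and $\ad y$, we find such an eigenvector in $\fl_{\gamma+jm\delta}$ for every $j\in\ZZ$. For one $j$ we have $0<\gamma+jm\delta\le m\delta$. Hence $c_\fl(x,y)<0$. Every non-central element of $\fh_{-m}$ is of the form $\bar a$, so this settles both kernels.
\end{proof}

\subsection{Proof of (B1)}
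Let $\fr$ be the span of $\fl_{\bar1}$ and of the elements $at^m\in\fl$ with $m\neq0$ and $a$ central in $\fk$. By~\ref{relations}, $[\theta(\fl),\theta(\fr)]\subset\theta(\fr)$ on $V(\lambda)$. So $\fr_-v$ is stable under $\hh+\fl_+$, and $\cU(\fl_-)\fr_-v$ is a submodule. The quotient is the symmetric algebra of the even abelian algebra $\fl_-/\fr_-$. On it the elements of $\fh_mt^m$, $m>0$, act by the derivations given by~\eqref{opp}. By Lemma~\ref{kernel} these include all partial derivatives, and there are $r_m$ variables of degree $m$. So the quotient is simple and has the stated character.\qed

\subsection{Proof of (B2)}
If $\hg\ne\Aq$, then $\fk=\fh$ and $c_\fl=0$. So $\fl_+$ acts on $V(\lambda)$ by zero, $\cE_\fl(\lambda)=\cU(\fl_-)\cong\cP$, and $\overline V(\lambda)$ is one-dimensional. From now on let $\hg=\Aq$.

\subsubsection{}
By~\ref{loop}, $\fk_{\bar1}$ is two-dimensional and commutes with $\fh_0$, and $\epsilon^2=1$ on $\fh$. So $\fk_{\bar1}=\CC e+\CC f$, where $e,f$ have weights $\beta,-\beta$ and their lines are interchanged by $\epsilon$. Normalize them so that $e+f\in\fg_1$, the $i$-eigenspace of $\epsilon$. Choose $N\in\fh_2$ with $\beta(N)=1$. Then $e-f=[N,e+f]\in\fg_3$. The element $E=[e,f]\in\fh_2$ is non-zero, and $\beta(E)=0$. Write $\fh=\CC N\oplus\CC E\oplus\ft$, where $\ft$ is $\epsilon$-stable and $\beta(\ft)=0$.

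For odd $n$ put $\chi(n)=(-1)^{(n-1)/2}$. Denote by $\xi_n$ ($n$ odd) and by $N_m$, $E_m$ ($m\equiv2\bmod4$) the operators of $(e+\chi(n)f)t^n$, $Nt^m$ and $Et^m$. Set $E_m=0$ if $4$ divides $m$.

For even $m>0$ there are $m/2$ odd roots of $\fl$ between $0$ and $m\delta$. Therefore $c_\fl(at^m,bt^{-m})=-\frac m2\beta(a)\beta(b)$. By~\eqref{opp} and~\eqref{odd}, the relations among the root vectors are
\begin{equation}\label{rel}
[N_m,N_{m'}]=\tfrac m4\delta_{m,-m'},\qquad[N_m,\xi_n]=\xi_{m+n},\qquad[\xi_n,\xi_{n'}]=2\chi(n)E_{n+n'},
\end{equation}
while the $E_m$ and the elements of $\ft_mt^m$ commute with all root vectors.

\subsubsection{}
Realize $\cP$ as the polynomial algebra on $\bigoplus_{m<0}\ft_mt^m$ and on variables $y_1,y_3,y_5,\dots$, where $y_a$ has degree $a$. Let $\cF=\CC[N_{-2},N_{-6},\dots]$ be the Fock module for the first relation in~\eqref{rel}; its character is $\Theta$. We define operators satisfying~\eqref{rel} on $W=\cF\otimes\cP$. With $m$ running over $2,6,10,\dots$, put
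$$X^-(w)=\exp\Bigl(\sum_m\tfrac4mN_{-m}w^m\Bigr),\qquad X^+(w)=\exp\Bigl(-\sum_m\tfrac4mN_mw^{-m}\Bigr),$$
and $X(w)=X^-(w)X^+(w)=\sum_{j\in\ZZ}X_jw^{-2j}$. This is the neutral fermion vertex operator of~\cite{DJKM}. One has $[N_{\pm m},X(w)]=w^{\pm m}X(w)$ and
$$X(w_1)X(w_2)=\frac{1-\tau}{1+\tau}\,X^-(w_1)X^-(w_2)X^+(w_1)X^+(w_2),\qquad\tau=w_2^2/w_1^2.$$
The power series $\frac{1-\tau}{1+\tau}$ and the same series in $\tau^{-1}$ add up to $2\sum_{j\in\ZZ}(-\tau)^j$. The product of the four exponentials equals $1$ at $\tau=-1$. Hence
$$X_jX_{j'}+X_{j'}X_j=2(-1)^j\delta_{j,-j'}.$$

Put $y(w)=\sum_ay_aw^a$ and define
$$\sum_n\xi_nw^{-n}=X(w)y(w),\qquad E_m=-\sum_{a+b=-m}\chi(a)y_ay_b\quad(m\in2\ZZ).$$
If $4$ divides $m$, then $\chi(a)=-\chi(b)$ in the last sum, so $E_m=0$ as required. Let $\ft_mt^m$ act by multiplication for $m<0$ and by zero for $m>0$. The first two relations in~\eqref{rel} are clear. Since $\xi_n=\sum_ay_aX_{(n+a)/2}$ and $(-1)^{(n+a)/2}=-\chi(n)\chi(a)$, we get
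$$\xi_n\xi_{n'}+\xi_{n'}\xi_n=2\sum_{a+b=-n-n'}(-1)^{(n+a)/2}y_ay_b=2\chi(n)E_{n+n'}.$$
Give the part of $W$ of degree $s$ the weight $\lambda-s\delta$ and the parity of $s$. Then $W$ is a twisted $\fl$-module.

\subsubsection{}
We have
$$y(w)=X^-(w)^{-1}\Bigl(\sum_n\xi_nw^{-n}\Bigr)X^+(w)^{-1},$$
and each coefficient of the right-hand side is a finite sum on any given vector. So every submodule of $W$ is stable under $\cP$. In particular $1\otimes1$ generates $W$. By~\eqref{chV}, the resulting surjection $V(\lambda)\to W$ is an isomorphism.

A singular vector of $W$ is killed by the $N_m$ with $m>0$, so it lies in $1\otimes\cP$. Conversely, multiplication by $\cP$ commutes with $\theta(\fl_\pm)$. Hence $1\otimes\cP$ consists of $\fl_+$-invariants, $\cE_\fl(\lambda)\cong\cP$, and this algebra acts on $W$ by multiplication on the second factor. Thus $\overline V(\lambda)=\cF$, which is simple already over the operators $N_m$.\qed

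\subsubsection{Example}\label{example}
The algebra $A(0,2)^{(4)}$ has the Cartan matrix of $A_1^{(1)}$, with $f_0$ even and $f_1$ odd. Take $\lambda=-\hr$. The vector $u=(f_0f_1+f_1f_0)v_\lambda$ is singular. The space $M(\lambda)_{\lambda-2\delta}$ has dimension $6$. Applying $e_0$ and $e_1$, one finds that the maximal submodule meets it in the span of $f_0f_1u$ and $f_1f_0u$. So $\dim L(\lambda)_{\lambda-2\delta}=4$. This is the coefficient of $q^2$ in $\Theta Z(\hD^+_{re})$, whereas the coefficient in $Z(\hD^+_{re})$ is $3$.

\subsection{Proof of (B3)}
We may assume that $\beta$ is the smallest positive root in $\beta+\ZZ\delta$. Let $\gamma$ be the smallest positive root in $-\beta+\ZZ\delta$, so that $\beta+\gamma=s\delta$ for some $s$. Choose non-zero $f_\beta\in\fl_{-\beta}$ and $f_\gamma\in\fl_{-\gamma}$.

By~\ref{roots} and minimality, neither $\beta$ nor $\gamma$ is a sum of two positive roots of $\fl$. Together with~\eqref{opp} and~\eqref{odd}, this shows that $f_\beta v$ and $f_\gamma v$ are singular. The weights $\lambda-\beta$ and $\lambda-\gamma$ also satisfy the hypothesis of (B), so the same argument shows that $z_1=f_\gamma f_\beta$ and $z_2=f_\beta f_\gamma$ lie in $\cE_\fl(\lambda)$. They are non-zero by the PBW theorem, and $z_1z_2=0$ because $f_\beta^2=0$.\qed

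\section{Vanishing lemmas}\label{vanishing}
We keep the notation of Section~\ref{complex} and the definitions at the start of Section~\ref{proofA}. Let $M\in\cO$. Statements $(+)$ and $(-)$ of~\ref{filt} have the following consequence:
\begin{enumerate}
\item[$(*)$] if $H^j(\fu_+,M)_\nu=H_j(\fu_-,M)_\nu=0$ for all $j>0$ and $\nu>\mu$, then $H^j(M)_\mu\cong H^j(\fu_+,M)_\mu$ and $H^{-j}(M)_\mu\cong H_j(\fu_-,M)_\mu$ for all $j>0$.
\end{enumerate}
Indeed, the complex in $(+)$ then has cohomology only in negative degrees, and the complex in $(-)$ only in positive degrees.

\subsection{}\label{balanced}
\begin{stm}{Lemma}
\begin{enumerate}
\item[(i)] $M$ is balanced on $\Gamma$ if and only if $H^\bullet(\fu_+,M)_\mu=0$ for all $\mu\in\Gamma$ of negative charge and $H_\bullet(\fu_-,M)_\mu=0$ for all $\mu\in\Gamma$ of positive charge.
\item[(ii)] In this case both maps in~\eqref{maps} are bijective in each weight $\mu\in\Gamma$ of charge zero. Moreover $H^j(M)_\mu$, $H^j(\fu_+,M)_\mu$ and $H_j(\fu_-,M)_\mu$ vanish for all $\mu\in\Gamma$ and $j\ne0$.
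\end{enumerate}
\end{stm}
\begin{proof}
Let $\mu$ have charge $\le0$, and suppose that $H^\bullet(\fu_+,M)_\nu=0$ for all $\nu>\mu$ of negative charge. By $(+)$, the map $H^\bullet(\fu_+,M)_\mu\to H^\bullet(M)_\mu$ is bijective. Descending induction on $\mu$ now shows that $H^\bullet(\fu_+,M)$ vanishes in all weights of $\Gamma$ of negative charge if and only if $H^\bullet(M)$ does. The same argument with $(-)$ applies to $H_\bullet(\fu_-,M)$ and positive charge. This proves (i).

If $M$ is balanced on $\Gamma$ and $\mu\in\Gamma$ has charge zero, the argument also gives
$$H^j(\fu_+,M)_\mu\cong H^j(M)_\mu\cong H_{-j}(\fu_-,M)_\mu.$$
The left-hand side vanishes for $j<0$ and the right-hand side for $j>0$. So $H^j(M)_\mu=0$ for all $\mu\in\Gamma$ and $j\neq0$. The rest of (ii) follows from $(*)$ by descending induction on $\mu$.
\end{proof}

\subsection{}\label{first}
\begin{stm}{Lemma}
Let $M$ be balanced on $\{\nu\mid\nu>\mu\}$. Then $H^j(M)_\mu=0$ for $|j|>1$, and
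$$H^1(M)_\mu\cong H^1(\fu_+,M)_\mu,\qquad H^{-1}(M)_\mu\cong H_1(\fu_-,M)_\mu.$$
\end{stm}
\begin{proof}
By Lemma~\ref{balanced}(ii) we can apply $(*)$. The minimal graded free resolution of $M$ over $\cU(\fu_-)$ has terms $\cU(\fu_-)\otimes H_j(\fu_-,M)$. By minimality, every weight of $H_{j+1}(\fu_-,M)$ is strictly less than some weight of $H_j(\fu_-,M)$. As $H_1(\fu_-,M)$ has no weights $>\mu$, we get $H_j(\fu_-,M)_\mu=0$ for $j>1$. The minimal resolution of the graded dual of $M$ over $\cU(\fu_+)$ shows in the same way that $H^j(\fu_+,M)_\mu=0$ for $j>1$.
\end{proof}

\subsection{}\label{casimir}
The last lemma adapts the argument of~\cite[5.2]{G1}.

\begin{stm}{Lemma}
Assume that $M(\lambda)$ is simple, or that $d(\eta)\le0$ for all $\eta\in\hQ^+$ with $\phi_\eta(\lambda)=0$. Then $M(\lambda)$ is balanced.
\end{stm}
\begin{proof}
The homology $H_\bullet(\fu_-,M(\lambda))\cong\cU(\fl_-+\fu'_-)v_\lambda$ has only weights of charge $\le0$. By Lemma~\ref{balanced}(i) it remains to show that $H^\bullet(\fu_+,M(\lambda))$ has only weights of charge $\ge0$.

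By~\eqref{dual}, $H^j(\fu_+,M(\mu)^\vee)=0$ for $j>0$, and the charge of each weight of $H^0(\fu_+,M(\mu)^\vee)$ is at least that of $\mu$. This settles the case of a simple $M(\lambda)\cong M(\lambda)^\vee$.

In the other case, let $\mathcal X$ be the class of modules in $\cO$ whose simple subquotients are all of the form $L(\lambda-\eta)$ with $\eta\in\hQ^+$ and $\phi_\eta(\lambda)=0$. By the Casimir condition, $\mathcal X$ contains $M(\lambda)$, and it contains $M(\mu)^\vee$ whenever it contains $L(\mu)$. By assumption such a $\mu$ has charge $\ge0$.

We show by induction on $j$ that $H^j(\fu_+,N)_\nu=0$ for $N\in\mathcal X$ and $\nu$ of negative charge. This space depends only on the weight spaces of $N$ of weights $\ge\nu$. So a local composition series reduces the claim to $N=L(\mu)$. For $j=0$ use the embedding $L(\mu)\subset M(\mu)^\vee$. For $j>0$ the space $H^j(\fu_+,L(\mu))$ is a quotient of $H^{j-1}(\fu_+,M(\mu)^\vee/L(\mu))$, and the induction hypothesis applies.
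\end{proof}

\end{document}
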